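\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pa}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Self-Organized Condensate and Mott Insulator in an Intra-Cavity
Optical Lattice:\\ A Proof in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bosons on a square lattice in a transversely pumped cavity,
described by the self-consistent Bose-Hubbard model, form a phase which is
both Bose condensed and self-organized. The atomic correlations are treated
exactly, and the bounds are uniform in the lattice size. For any filling and
a repulsion $U$ small compared with the hopping $J$, this phase occupies the
whole range $4J+CU<g<cJ^2/U$ of the pump parameter $g$, with constants that
depend only on the filling. At integer and half-integer filling, a
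self-organized Mott insulator takes over for $g>CJ^2/U$. This fixes the
second phase boundary up to a constant factor. We also obtain the square-root
law of the density modulation with a controlled error.
\end{abstract}

\maketitle

When atoms in an optical resonator are illuminated from the side, the light
which they scatter into the resonator acts back on their motion. Above a
threshold of the pump, they order into a checkerboard and radiate
collectively \cite{Rit13}. With a Bose-Einstein condensate, this realizes
\cite{Bau10} the superradiant transition which Hepp and Lieb proved for the
Dicke model \cite{Hep73}. An external lattice brings collisions into the
competition. Building on Refs.~\cite{Mas08,Li13}, Bakhtiari, Hemmerich,
Ritsch and Thorwart \cite{Bak15} applied bosonic dynamical mean-field theory
to $6\times6$ sites with two atoms per site. They found that an increasing
pump leads from a normal superfluid to a self-organized superfluid (SO/SF),
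and then to a self-organized Mott insulator (SO/MI). These phases have since
been observed \cite{Kli15,Lan16}, and have been mapped out by mean-field
methods \cite{Dog16,Pan17} and by quantum Monte Carlo simulations
\cite{Flo17}; see also Ref.~\cite{Wan26}.

To our knowledge, the coexistence of the two orders in the infinite lattice
has so far rested on approximations and finite-size extrapolation. Exact
solutions exist for superradiant gases without short-range collisions
\cite{Pul04} and for hard-core chains \cite{Igl18}, which do not condense.
Aizenman \textit{et al.}\ \cite{Aiz04} proved condensation and a Mott phase in
an imposed checkerboard potential, but their method requires hard-core bosons
at half filling. Condensation has recently been proved for the dilute
three-dimensional continuum gas \cite{OAI26}. The cavity problem is
two-dimensional and soft-core, and its potential is not a free parameter: it
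is set by the atoms and grows without bound with the pump. One therefore has
to control the condensate in a checkerboard of arbitrary depth.

In this Letter, we do so and prove that both self-organized phases exist. Let
$n$ be the filling, $\Phi$ the checkerboard order parameter, and $g$ the pump
parameter of Eq.~(\ref{sc}). For isotropic hopping $J$ and sufficiently small
$U/J$, the stationary state of lowest energy satisfies
\begin{equation}\label{phases}
\begin{array}{ll}
g<4J: & \text{condensate, with } |\Phi|\le CU/(4J-g),\\[2pt]
4J+CU<g<cJ^2/U:\quad & \text{SO/SF},\\[2pt]
g>CJ^2/U,\ 2n\in\mathbb N: & \text{SO/MI},
\end{array}
\end{equation}
uniformly in the lattice size. Here and below, $c$ and $C$ are small and large
positive constants which depend only on $n$ and may change from line to line.
The SO/SF phase thus covers a range of pump strengths whose end points differ
by a factor of order $J/U$.

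\medskip
\textit{Generalized Bose-Hubbard model -}
We place $N=nL^2$ bosons on a periodic $L\times L$ lattice, with $L$ even and
$L\ge L_0(n)$. All constants are locally uniform in $n>0$. After elimination of
the light field, the Hamiltonian of Ref.~\cite{Bak15} reads, up to a constant,
\begin{equation}\label{H}
\mathcal H(\lambda)=-\sum_{x,e}J_e\,b^\dagger_{x+e}b_x
+\frac U2\sum_x n_x(n_x-1)-\lambda M,\qquad M=\sum_x\sigma_xn_x .
\end{equation}
Here $e\in\{\pm e_1,\pm e_2\}$, $J_{\pm e_i}=J_i>0$, $U>0$, and
$\sigma_x=\pm1$ on even and odd sites. The order parameter is
$\Phi=\langle M\rangle/N$. In the notation of Ref.~\cite{Bak15}, the cavity
amplitude is $\alpha=\eta_{\rm eff}\tilde J_0N\Phi/(\Delta_c+i\kappa)$ and
$\lambda=-2\eta_{\rm eff}\tilde J_0\,{\rm Re}\,\alpha$. The matrix element
$\tilde J_0$ describes scattering from the pump into the cavity, $\kappa$ is
the decay rate, and $\eta_{\rm eff}^2$ is proportional to the pump strength.
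For detuning $\Delta_c<0$ this gives
\begin{equation}\label{sc}
\lambda=g\Phi,\qquad
g=\frac{2N\eta_{\rm eff}^2\tilde J_0^2|\Delta_c|}{\Delta_c^2+\kappa^2}.
\end{equation}
The thermodynamic limit is taken at fixed $n$ and $g$.

A \textit{stationary state} is a value of $\lambda$ together with the $N$-atom
ground state $\Psi$ of $\mathcal H(\lambda)$, such that Eq.~(\ref{sc}) holds.
The normal state $\lambda=0$ is always stationary. We first keep $J_i$ and $U$
fixed and return to their dependence on the light field later. By the
Hellmann-Feynman theorem, the stationary states are then the critical points of
\[
\mathcal F(\lambda)=\langle\Psi,\mathcal H(\lambda)\Psi\rangle/N
+\lambda^2/(2g).
\]
We call a global minimizer \textit{optimal}. As in Ref.~\cite{Bak15}, a
superfluid is identified by its condensate, which at fixed atom number is
measured by $N_0=L^{-2}\sum_{x,y}\langle b_x^\dagger b_y\rangle$ \cite{Pen56}.

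Let $A$ be the one-atom hopping matrix, with entries $J_e$, and put
\[
W=\|A\|=2(J_1+J_2),\qquad \omega=\sqrt{W^2+\lambda^2},\qquad
D=W^2/\omega,\qquad h=\omega-A-\lambda\sigma .
\]
Since $A\sigma=-\sigma A$, we have $(A+\lambda\sigma)^2=A^2+\lambda^2$ and
$h\ge0$. The normalized zero mode $\phi>0$ of $h$ is constant on each
sublattice. Hence $\phi_x^2\le2/L^2$, and the ratio of its two values is
$W/(\omega+|\lambda|)$. For $K$ labeled atoms, $\mathcal H(\lambda)+K\omega$
becomes
\[
H_K=\sum_{i=1}^Kh_i+U\sum_{i<j}\delta_{ij},\qquad
\delta_{ij}\equiv\delta_{x_i,x_j}.
\]
By the Perron-Frobenius theorem, its ground state is unique, positive and
symmetric. We denote its energy by $E_K$. The chemical potential is
$\mu=E_N-E_{N-1}$, and the charge gap at fixed $\lambda$ is
$\Gamma=E_{N+1}+E_{N-1}-2E_N$.

\medskip
\textit{Method -}
The central estimate is the following criterion, which holds for every
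$\lambda$.

\smallskip\noindent
\textbf{Proposition.} \textit{If}
\begin{equation}\label{weak}
U\omega\le cJ_1J_2,
\end{equation}
\textit{then $N_0\ge cN$ and $\Gamma\le CU/L^2$.}
\smallskip

To prove it, we reweight the paths of $N+1$ atoms so that one world line
becomes a free walker with a random drift. The first moment of the weight is
governed by $E_N$. The second is governed by $E_{N-1}$, provided that two
walkers rarely meet. The Cauchy-Schwarz inequality then forces $N_0$ to be
large.

Random routes which rarely meet are due to Benjamini, Pemantle and Peres
\cite{BPP98}, and our superposition of drifts on many time scales follows
H\"aggstr\"om and Mossel \cite{HM98}. Second moments over such routes were used
for synchronization and classical spins in Refs.~\cite{Abb18,Gar22}, and for
Bose condensation in Ref.~\cite{OAI26}. The ingredient added here is the rule
(\ref{rule}). It cancels the collisions exactly and closes the moment
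equations, which permits estimates that are uniform in $\lambda$. We need two
lemmas.

\smallskip\noindent
\textbf{Lemma 1.} \textit{(i) $0\le E_N\le nUN$. (ii) $\Gamma\ge0$.
(iii) There is $c_1(n)>0$ such that Eq.~(\ref{weak}), with any sufficiently
small $c$, implies $\mu\ge c_1U$.}
\smallskip

\textit{Proof.} (i) Use the trial state $\phi^{\otimes N}$ and
$\sum_x\phi_x^4\le2/L^2$.

(ii) We use the Lee-Yang technique of stable polynomials \cite{LS81,BB09}.
Identify a Fock vector $p(b^\dagger)|0\rangle$ with the polynomial $p(z)$. Call
$p$ stable if it does not vanish when all ${\rm Im}\,z_x>0$. The one-atom
evolution substitutes $z\to e^{-\tau h}z$. It preserves stability because this
matrix has positive entries. Positive rescalings of a variable do so as well.
So does $p\to p+\epsilon z_x\partial_xp$ for $\epsilon>0$: factorizing $p$ in
$z_x$ gives ${\rm Im}(\partial_xp/p)\le0$, while
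${\rm Im}(1/\epsilon z_x)<0$. The collisions multiply $z_x^k$ by
\[
e^{-\tau Uk(k-1)/2}=e^{\tau Uk/2}\lim_{m\to\infty}
\big[(1+\epsilon k)e^{-\epsilon k}\big]^m,\qquad \epsilon^2=\tau U/m .
\]
By the Trotter formula and Hurwitz's theorem, the full imaginary-time evolution
therefore preserves stability. Apply it to $(1+\sum_xz_x)^{N+1}$ and set all
$z_x=z$. The result,
$\sum_K\binom{N+1}{K}\langle1,e^{-\tau H_K}1\rangle z^K$, has only real zeros.
By Newton's inequalities, $\langle1,e^{-\tau H_K}1\rangle$ is log-concave in
$K$. The limit $\tau\to\infty$ shows that $E_K$ is convex.

(iii) The expectation of $H_{N-1}$ in $\Psi$ is at most $(1-1/N)E_N$, so that
$\mu\ge E_N/N$. We bound $E_N$ by the box method \cite{LY98}. Let
$d=\lceil\sqrt{2/n}\,\rceil+1$, and divide the lattice into rectangles with
sides between $d$ and $2d$. There are at most $N/2$ of them. In the identity
\[
\langle\phi f,h\,\phi f\rangle=\sum_{\langle x,y\rangle}
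J_{y-x}\,\phi_x\phi_y|f_x-f_y|^2,
\]
we drop the bonds between different boxes. Comparison with the graph Laplacian
of a box shows that the remaining one-atom gap is at least a numerical multiple
of $d^{-2}J_{\min}W/\omega$, where $J_{\min}=\min J_i$. Since
$J_{\min}W\ge2J_1J_2$, this gap exceeds $U$ by Eq.~(\ref{weak}).

Two atoms in one box thus have energy at least $U(1-\Pi+\delta_{12})$, where
$\Pi$ projects on their noninteracting ground state. In that state
$\delta_{12}$ has an expectation $\beta\ge1/(4d^2)$. The largest eigenvalue of
$\Pi-\delta_{12}$ is $\sqrt{1-\beta}$, so the energy is at least $U/(8d^2)$.
Every distribution of the atoms over the boxes contains at least $N/4$ disjoint
pairs of this kind. Hence $E_N\ge UN/(32d^2)$. \hfill$\square$
\smallskip

We next construct the drift. For weights $q(e)\ge0$, let $h[q]$ be $h$ with
$J_e$ replaced by $Wq(e)$. Then $h=h[q^0]$ for $q^0(e)=J_e/W$. The
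anticommutation with $\sigma$ bounds the symmetric part by
\begin{equation}\label{sym}
{\rm Re}\,h[q]\ge\omega-\sqrt{\lambda^2+W^2\big({\textstyle\sum_e}q(e)\big)^2}.
\end{equation}
For $0<\delta\le1$, define the random step distribution
\[
q_t=(1-\delta)q^0+\delta\sum_{l\ge0}a_l\,\xi_{l,\lfloor t/\tau_l\rfloor},
\qquad a_l=(1-2^{-1/4})2^{-l/4},\qquad \tau_l=\frac{2^l}{\delta D}.
\]
The $\xi$'s are independent and uniformly distributed over the probability
vectors on $\{e_1,-e_1,e_2\}$. Each of them acts during one time interval. We
write $\EE$ for their average and $P^q(t,s)$ for the propagator of $-h[q_t]$.
It has nonnegative entries, and its norm is at most one by Eq.~(\ref{sym}). On
functions which are constant on each sublattice, $h[q_t]$ acts as $h$.
Therefore
\begin{equation}\label{mass}
\sum_{x,y}P^q_{yx}\ge\langle1,\phi\rangle^2\ge L^2/2 .
\end{equation}

\noindent
\textbf{Lemma 2.} \textit{For $0\le s<t$ one can select at most one $\xi$,
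acting only within $[s,t]$, such that the average of every entry of $P^q(t,s)$
over this variable alone is at most $k(t-s)$. Here}
\[
k(\tau)=C_1\big[L^{-2}+(1+\delta D\tau)^{-3/2}\big],
\]
\textit{$C_1$ is a numerical constant, and the other $\xi$'s are arbitrary.}
\smallskip

\textit{Proof.} For $t-s<2\tau_0$ it suffices that the entries are at most one.
Otherwise, take the largest $l$ with $2\tau_l\le t-s$, and a variable $\xi$ of
scale $l$ whose interval $I$ lies in $[s,t]$. Expand $P^q_{yx}$ in hops. Every
hop changes the sublattice, so the diagonal factors depend only on the hop
times and on $\sigma_x$. Given these times, the steps are independent.

A hop in $I$ is ``marked'' with probability $\delta a_l$ and is then drawn from
$\xi$. The other steps do not depend on $\xi$. Suppose that $m$ hops are marked.
After averaging over $\xi$, their numbers $(m_1,m_2,m_3)$ in the three
directions are uniformly distributed over the $(m+1)(m+2)/2$ possibilities. At
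most $(m/L+1)(2m/L+1)$ of these give a prescribed displacement $(m_1-m_2,m_3)$
modulo $L$. The conditional probability to arrive at $y$ is thus at most
\[
\frac8{L^2}+\frac8{(m+1)(m+2)}
=\frac8{L^2}+8\int_0^1\zeta^m(1-\zeta)\,d\zeta .
\]

Now sum over hop times and marks, with a factor $\zeta^m$ and with the parity of
the number of hops fixed by $y-x$. The sum is an entry of the $2\times2$
propagator generated by
\[
-\begin{pmatrix}\omega-\lambda&-Wr\\-Wr&\omega+\lambda\end{pmatrix},
\]
where $r=1-\delta a_l(1-\zeta)$ in $I$ and $r=1$ elsewhere. Since
$\omega-\sqrt{\lambda^2+W^2r^2}\ge D(1-r)/2$, this entry is at most
$\exp[-2^la_l(1-\zeta)/2]$. Integration over $\zeta$ gives the bound
$8/L^2+32/(2^la_l)^2$. Finally, $2^l>\delta D(t-s)/4$. \hfill$\square$
\smallskip

\textit{Proof of the Proposition.} We choose
\[
\delta=32C_1U/D,\qquad T=L^2/(16C_1U),\qquad \eta=\delta^2W/J_{\min}.
\]
Then $D\eta=(32C_1)^2U^2\omega/(J_{\min}W)$. For small $c$, Eq.~(\ref{weak})
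and Lemma~1 give $\delta,\eta\le1$ and
\begin{equation}\label{par}
2D\eta\le\frac\mu2,\qquad \int_0^Tk(\tau)\,d\tau\le\frac1{8U}.
\end{equation}

\textit{Step 1: first moment.} Fix a site $x$ and times $s<t$, with $\tau=t-s$.
The expansion of $e^{-\tau H_{N+1}}$ in hops assigns positive weights to paths
of $X=(x_1,\dots,x_{N+1})$. We give the initial configuration the additional
weight $\sum_i\delta_{x_i,x}\Psi(X\setminus x_i)$, which is $\sqrt{N+1}$ times
the wave function of $b_x^\dagger\Psi$. Let $\pa{f}(X)$ be the weighted sum of
$f$ over all paths that end in $X$ at time $t$.

Each atom carries a number $u_i\ge0$, initially $\delta_{x_i,x}/n_x$. When atom
$i$ hops by $e$ at time $t'$, we multiply $u_i$ by $q_{t'}(e)/q^0(e)$. Between
hops,
\begin{equation}\label{rule}
\dot u_i=U\sum_{j\ne i}\delta_{ij}u_j .
\end{equation}
Consequently,
\[
\partial_t\pa{u_1}=-\big(H_{N+1}-h_1+h_1[q_t]\big)\pa{u_1}
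+U\sum_{j\ne1}\delta_{1j}\pa{u_j}.
\]
Exchanging two atoms on the same site leaves $X$ unchanged. Bose symmetry thus
gives $\delta_{1j}\pa{u_j}=\delta_{1j}\pa{u_1}$, and the last term cancels all
collisions of atom 1. Writing $X=(y,Y)$, we obtain
\begin{equation}\label{first}
\pa{u_1}(y,Y)=e^{-\tau E_N}P^q_{yx}(t,s)\Psi(Y).
\end{equation}

\textit{Step 2: second moment.} Define $u_i'$ in the same way with an
independent copy $q'$ of the drift, and set
\[
F=e^{\tau E_{N-1}}\sum_x\pa{u_1u_1'},\qquad
G=\sqrt N\,e^{\tau E_{N-1}}\sum_x\pa{u_1u_2'}.
\]
The function $F(y,Y)$ is symmetric in the $N$ positions $Y$, and $G(y,y',Z)$ is
symmetric in the $N-1$ positions $Z$. On such functions, the operators
\begin{align*}
(BF)(y,y',Z)&=\sqrt N\,\delta_{y,y'}F\big(y,(y,Z)\big),\\
(B^\dagger G)(y,Y)&=N^{-1/2}\sum_j\delta_{y,y_j}G(y,y,Y\setminus y_j)
\end{align*}
are adjoint to each other. Moreover $B^\dagger B=\nu$, the number of atoms of
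$Y$ on site $y$.

In the equation for $\pa{u_1u_2'}$, the collisions of atoms 1 and 2 with all
other atoms cancel as in Step 1. The remaining terms from Eq.~(\ref{rule}) are
$U\delta_{12}\pa{u_2u_2'+u_1u_1'}=2U\delta_{12}\pa{u_1u_1'}$. In the equation
for $\pa{u_1u_1'}$, Eq.~(\ref{rule}) contributes
$2U\sum_{j\ne1}\delta_{1j}\pa{u_1u_j'}$. The system therefore closes:
\begin{equation}\label{system}
\begin{aligned}
\dot F&=-\mathcal L_1F+2UB^\dagger G,\qquad&
\mathcal L_1&=h_1[q_tq_t'/q^0]+H_N-E_{N-1}+U\nu,\\
\dot G&=-\mathcal L_2G+2UBF,&
\mathcal L_2&=h_1[q_t]+h_2[q_t']+H_{N-1}-E_{N-1}+U\delta_{12}.
\end{aligned}
\end{equation}
Here $H_N$ acts on $Y$ and $H_{N-1}$ on $Z$. At $t=s$ we have $F=\chi$ and
$G=B\chi$, where $\chi(y,Y)=\Psi(Y)/(1+\nu)$. Both $\|\chi\|^2$ and
$\|B\chi\|^2$ are at most $L^2$.

\textit{Step 3: comparison of the moments.} Let $w=\sum_i\delta_{x_i,y}u_i$ at
time $t$, and define $w'$ likewise. The path weights are nonnegative and
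$(\EE w)^2=\EE ww'$, so
\[
\EE\pa{w}\le\pa{1}^{1/2}\big(\EE\pa{ww'}\big)^{1/2}.
\]
At $X=(y,Y)$, symmetry gives $\pa{w}=(1+\nu)\pa{u_1}$ and
$e^{\tau E_{N-1}}\sum_x\pa{ww'}=(1+\nu)(F+B^\dagger G)$. We multiply the
inequality by $\chi=\Psi^{1/2}[\chi/(1+\nu)]^{1/2}$, sum over $x,y,Y$, and apply
the Cauchy-Schwarz inequality to this sum. By Eqs.~(\ref{mass}) and
(\ref{first}), the left side is at least $e^{-\tau E_N}L^2/2$. On the right we
use
\[
\sum_{x,y,Y}\Psi(Y)\pa{1}(y,Y)
=\sum_{x,y}\langle b_y^\dagger\Psi,e^{-\tau H_{N+1}}b_x^\dagger\Psi\rangle
\le e^{-\tau E_{N+1}}L^2(N_0+1).
\]
The result is
\begin{equation}\label{key}
\frac{L^2e^{\tau\Gamma}}{4(N_0+1)}\le
\EE\,\langle\chi,F+B^\dagger G\rangle .
\end{equation}

\textit{Step 4: bound on the second moment.} Let $\mathcal Z$ be the integral of
the right side of Eq.~(\ref{key}) over $0\le s\le t\le T$. We work with
square-integrable functions of time on $[0,T]$ and regard $\chi$ as constant in
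time. Let $R=(\partial_t+\mathcal L_1)^{-1}$, with zero initial data. Let
$\mathcal K$ be the corresponding inverse of $\partial_t+\mathcal L_2$,
restricted on both sides to $y=y'$. Iteration of Eq.~(\ref{system}) gives the
convergent Volterra series
\begin{equation}\label{series}
\mathcal Z=\EE\langle\chi,R\chi\rangle+\sum_{m\ge0}\EE
\big\langle\chi,(1+2UR)B^\dagger\mathcal K
\big(4U^2BRB^\dagger\mathcal K\big)^mB(1+2UR)\chi\big\rangle .
\end{equation}

Each term is an integral of a product of entrywise nonnegative propagators over
disjoint time intervals. Dropping $U\delta_{12}$ from $\mathcal L_2$ only
increases it. A factor $\mathcal K$ on $[s',t']$ then has the kernel
$P^q_{yz}P^{q'}_{yz}\,e^{-(t'-s')(H_{N-1}-E_{N-1})}$. The variable which
Lemma~2 selects for this interval enters no other factor. Averaging over all the
selected variables first, we obtain an upper bound in which $\mathcal K$ is
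replaced by the operator $\hat{\mathcal K}$ with kernel
\[
k(t'-s')\,P^{q'}(t',s')\otimes e^{-(t'-s')(H_{N-1}-E_{N-1})}.
\]
We estimate the resulting series for fixed $q$ and $q'$. Young's inequality and
Eq.~(\ref{par}) give $\|\hat{\mathcal K}\|\le1/(8U)$.

It remains to control $R$. The terms linear in $\delta$ cancel in
$\sum_eq_tq_t'/q^0$, which is therefore at most $1+\eta$. By Eq.~(\ref{sym}),
${\rm Re}\,h[q_tq_t'/q^0]\ge-2D\eta$. Together with $H_N-E_{N-1}\ge\mu$ and
Eq.~(\ref{par}), this yields
\[
{\rm Re}\,\mathcal L_1\ge\Omega\equiv\mu/2+U\nu .
\]
For $v=Rf$, integration of $\partial_t\|v\|^2$ gives
$\int\langle v,\Omega v\rangle\,dt\le\int\langle v,f\rangle\,dt$. Hence
$\|\Omega^{1/2}R\,\Omega^{1/2}\|\le1$, and
\[
\|R\|\le\frac2\mu,\qquad \|BR\|,\|RB^\dagger\|\le\sqrt{\frac2{\mu U}},\qquad
\|BRB^\dagger\|\le\frac1U .
\]
In particular $\|4U^2BRB^\dagger\hat{\mathcal K}\|\le1/2$. Summing the series
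and using $\mu\ge c_1U$, we find
\[
\mathcal Z\le L^2T\Big[\frac2\mu+\frac{(1+\sqrt{8U/\mu})^2}{4U}\Big]
\le\frac{CL^2T}U .
\]
The integral of $e^{\tau\Gamma}$ is at least $(T^2/2)(1+\Gamma T/3)$. Since
$UT=L^2/(16C_1)$, Eq.~(\ref{key}) becomes
\[
N_0+1\ge cL^2(1+\Gamma T/3).
\]
Both claims follow, because $\Gamma\ge0$, $N_0\le N$ and $L\ge L_0$.
\hfill$\square$

\medskip
\textit{Results -}
We now include the back action of the atoms on the light.

\smallskip\noindent
\textbf{Theorem.} \textit{Every stationary state has the following properties.}
\begin{enumerate}
\item[(a)] \textit{It obeys
$|\Phi|\,\big|\sqrt{W^2+g^2\Phi^2}-g\big|\le CU$.}
\item[(b)] \textit{If $U\sqrt{W^2+g^2\Phi^2}\le cJ_1J_2$, it is condensed and
has no charge gap: $N_0\ge cN$ and $\Gamma\le CU/L^2$.}
\item[(c)] \textit{If $2n$ is an integer and $g|\Phi|\ge C(U+W^2/U)$, it is a
Mott insulator: $\Gamma\ge U/2$, and all eigenvalues of
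$\langle b_x^\dagger b_y\rangle$ are bounded uniformly in $L$.}
\end{enumerate}
\textit{Moreover, for $U\le cW$ and $g>W+CU$:}
\begin{enumerate}
\item[(d)] \textit{In every optimal state, $|\Phi|$ is bounded away from zero
uniformly in $L$, and}
\begin{equation}\label{root}
\big|\Phi^2-(1-W^2/g^2)\big|\le C\sqrt{U/g}.
\end{equation}
\end{enumerate}

Part (b) is the Proposition. We prove (a), (d) and (c) in this order.

\textit{Proof of (a).} Let $S$ be the second quantization of the antisymmetric
matrix $\sigma A/(2W)$, and let $Q=\sum_xn_x^2$. The commutators $[Q,S]$ and
$[[Q,S],S]$ are sums of local, number-conserving, normal-ordered monomials of
degree two or four. Their coefficients are bounded, and each site occurs in a
bounded number of them. The Cauchy-Schwarz inequality gives
\begin{equation}\label{comm}
\pm[Q,S]\le CQ,\qquad \pm[[Q,S],S]\le CQ .
\end{equation}
We write $\langle\cdot\rangle_1$ for expectations per atom. By Lemma~1(i), the
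ground state at any $\lambda$ has $\langle h\rangle_1\le nU$ and
$\langle Q\rangle\le(2n+1)N$. The identity $\langle[H_N,S]\rangle=0$ therefore
implies $|\langle[h,\sigma A]\rangle_1|\le CUW$. A direct calculation gives
\[
\tfrac12[h,\sigma A]=\sigma A^2-\lambda A
=\omega(\omega\sigma-\lambda)-\sigma(W^2-A^2)+\lambda h .
\]
The operator $W^2-A^2=h(2\omega-h)$ lies between $0$ and $2\omega h$ and
commutes with $\sigma$. The last two terms thus contribute at most $3\omega nU$
in modulus, and
\begin{equation}\label{eos}
|\omega\Phi-\lambda|\le CU\qquad\text{for every }\lambda .
\end{equation}
Inserting $\lambda=g\Phi$ proves (a). \hfill$\square$

\textit{Proof of (d).} Let $\Psi_0$ be the ground state at $\lambda=0$, and
consider the trial states $e^{sS}\Psi_0$ with $|s|\le1$. Along this family,
\[
\partial_s\Phi=\langle A\rangle_1/W,\qquad
\partial_s^2\langle A\rangle_1=-\langle A^3\rangle_1/W^2\ge-W .
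\]
A translation by one site reverses $S$, so $\langle A\rangle_1$ and
$\langle Q\rangle$ are even in $s$. At $s=0$ we have
$\langle A\rangle_1\ge W-nU$. Equation~(\ref{comm}) and Gronwall's inequality
give $|\partial_s^2\langle Q\rangle|\le CN$. Hence
$\langle\mathcal H(0)\rangle/N$ rises by at most $(W+CU)s^2/2$, while
$\Phi\ge s(1-nU/W-s^2/6)$ for $s\ge0$. Using the trial state at
$\lambda=g\Phi$, we obtain
\[
\mathcal F(0)-\min\mathcal F\ge\frac{s^2}2
\Big[g\Big(1-\frac{nU}W-\frac{s^2}6\Big)^2-W-CU\Big].
\]
Under the hypothesis of (d), with a sufficiently large constant, a small $s$
makes the right side a number $a>0$ which is independent of $L$. Since
$|\Phi|\le1$, we also have $\mathcal F(\lambda)\ge\mathcal F(0)-|\lambda|$. Thus
\begin{equation}\label{coer}
\mathcal F(\lambda)-\min\mathcal F\ge a-|\lambda|,
\end{equation}
and every optimal state has $|\Phi|\ge a/g$.

To locate the minimizer, we write
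\[
\mathcal F(\lambda)=\frac{(\omega-g)^2-W^2-g^2}{2g}+\frac{E_N}N .
\]
Comparison with the value of $\lambda$ at which $\omega=g$, together with
Lemma~1(i), shows that a minimizer has $(\omega-g)^2\le2ngU$. Since
$g^2\Phi^2=\omega^2-W^2$, Eq.~(\ref{root}) follows. \hfill$\square$

\textit{Proof of (c).} The hopping may greatly exceed $U$, so we need
perturbation theory with relative bounds. We use Theorem~1 of Yarotsky
\cite{Yar06}. It concerns translation-invariant Hamiltonians
$\sum_r(h^0_r+h^1_r)$ on periodic cubic lattices, with possibly
infinite-dimensional site spaces. The terms act on translates of a fixed finite
set. Each $h^0_r$ is diagonal in a product basis, annihilates a fixed product
vector of that basis on its support, and is at least one on the orthogonal
complement. There is $\theta_0>0$, depending only on the dimension and the
range, such that $\pm h^1_r\le\theta_0(h^0_r+1)$ implies a nondegenerate gapped
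ground state.

By symmetry, we may take $\lambda>0$. On Fock space, consider
\[
\mathcal H'=\mathcal H(\lambda)+(\lambda-\mu')\sum_xn_x,\qquad
2n-\tfrac34\le\mu'/U\le2n-\tfrac14 .
\]
Let $v_x$ be its on-site terms, shifted to have minimum zero. For
$\lambda\ge2nU$, they obey $v_x\ge(U/4)|n_x-2n|$ on even sites $x$ and
$v_y\ge\lambda n_y$ on odd sites $y$. With $\theta=W/\sqrt{\lambda U}$, each
bond satisfies
\[
\pm J_e(b_x^\dagger b_y+b_y^\dagger b_x)\le\theta\lambda n_y+\theta Un_x
\le\theta(v_y+4v_x+2nU).
\]
We take $2\times2$ cells as the sites $r$. Let $h^0_r$ be $4/U$ times the sum of
the $v_x$ in the cells $r$, $r+e_1$ and $r+e_2$. Let $h^1_r$ be $12/U$ times the
hopping terms within cell $r$ and between it and these two neighbors. Their sum
over $r$ is $12\mathcal H'/U$ plus a constant. The hypothesis of (c) makes
$\theta$ so small that Yarotsky's theorem applies.

The theorem continues to apply as the hopping is scaled to zero. The atom number
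of the nondegenerate ground state cannot change on the way, so it equals $nL^2$
and this ground state is $\Psi$. As this holds for an interval of $\mu'$ of
length $U/2$, we have $\Gamma\ge U/2$. At the center of the interval, adding or
removing an atom costs at least $U/4$. For any normalized orbital $f$, with
annihilation operator $b_f$, it follows that
\[
\frac U4\big(2\langle b_f^\dagger b_f\rangle+1\big)
\le\langle[b_f,[\mathcal H',b_f^\dagger]]\rangle
\le W+2\lambda+2U\sum_x|f_x|^2\langle n_x\rangle .
\]
Invariance under sublattice translations gives $\langle n_x\rangle\le2n$, and
$\lambda\le g$. The occupation of $f$ is thus bounded uniformly in $L$.
\hfill$\square$
\smallskip

The phase diagram (\ref{phases}) follows with $W=4J$ and $U\le cJ$. Since
$\omega\le4J+g$, part (b) shows that every stationary state is condensed for
$g<cJ^2/U$. Part (a) bounds the modulation below $4J$, and part (d) gives
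self-organization above $4J+CU$. For $g>CJ^2/U$, Eq.~(\ref{root}) gives
$\Phi^2\ge1/2$, so that part (c) applies. Equation~(\ref{root}) also justifies
the square-root growth familiar from mean-field theory \cite{Nag08} whenever
$g-W\gg\sqrt{UW}$.

In Ref.~\cite{Bak15}, the light also deepens the lattice, so that $J_i$ and $U$
are continuous functions of $\lambda$ and of the pump. Parts (a)--(c) remain
valid, with the couplings evaluated in the stationary state. Suppose that
$\lambda_0(g-\omega)>CgU$ at some $\lambda_0>0$. Then Eq.~(\ref{eos}) gives
$g\Phi(\lambda_0)>\lambda_0$, whereas $g\Phi(g)\le g$. By continuity, a
self-organized stationary state with $\lambda>\lambda_0$ exists.

The SO/SF phase also carries over to the translation-invariant Hamiltonian
$\mathcal H_g=\mathcal H(0)-gM^2/(2N)$ of Refs.~\cite{Lan16,Dog16,Flo17}.
Completing the square gives
\[
\mathcal H_g=\mathcal H(\lambda)+\frac{N\lambda^2}{2g}
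-\frac g{2N}\Big(M-\frac{N\lambda}g\Big)^2 .
\]
An optimal state therefore has $\langle\mathcal H_g\rangle\le N\min\mathcal F$.
Conversely, decompose any normalized $\psi$ into
$\psi_s=(2\pi N)^{-1/4}e^{-(M-s)^2/4N}\psi$. Upon integration over $s$, the
diagonal terms are unchanged and the hopping energy is multiplied by
$e^{-1/2N}$. Choosing $\lambda=gs/N$ for each $s$, we find
\[
\langle\psi,\mathcal H_g\psi\rangle\ge
N\int\mathcal F(gs/N)\,\|\psi_s\|^2\,ds-\frac{g+W}2 .
\]

Now let $\psi$ be the ground state of $\mathcal H_g-\epsilon\hat N_0$, where
$\epsilon>0$ and $\hat N_0$ is the operator with expectation $N_0$. In the SO/SF
range of Eq.~(\ref{phases}), comparison with the optimal state gives
\[
\langle\hat N_0\rangle_\psi\ge cN-\frac{g+W}{2\epsilon},\qquad
\int\big[\mathcal F(gs/N)-\min\mathcal F\big]\|\psi_s\|^2ds
\le\epsilon+\frac{g+W}{2N}.
\]
Since $\int s^2\|\psi_s\|^2ds=\langle M^2\rangle_\psi+N$, Eq.~(\ref{coer})
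implies $\liminf_L\langle M^2\rangle_\psi/N^2\ge(a-\epsilon)^2/g^2$ for
$\epsilon<a$. Both orders thus survive the limit $L\to\infty$ followed by
$\epsilon\to0^+$. In this quasi-average sense, the ground state of
$\mathcal H_g$ at fixed atom number is a supersolid.

Some questions remain open. Below threshold, the normal state is stationary and
condensed, but we have not excluded a modulation of the optimal state within the
bound in Eq.~(\ref{phases}). Nor have we determined the order of the two
transitions. Our constants are not optimized, and we do not claim that they
reach the values of $U/J$ used in Ref.~\cite{Bak15}. For $n=2$, our insulator has
occupations close to $(4,0)$, while a $(3,1)$ pattern was found there. Finally,
the model (\ref{H}), (\ref{sc}) omits the fluctuations of the cavity field, which
can heat the atoms at long times \cite{Bez21}.

\medskip
In conclusion, a self-organized condensate exists in the infinite
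two-dimensional intra-cavity lattice at every filling, provided that the
repulsion is weak. It sets in no later than $g=4J+O(U)$. At integer and
half-integer filling, it gives way to a self-organized Mott insulator at a pump
parameter which is bounded above and below by constant multiples of $J^2/U$.

\end{document}
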